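\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\non}{\operatorname{non}(\mathcal N)}


\begin{document}

\title[Order closed sublattices and weak distributivity]{Smallest order closed sublattices and weak distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Leung proved that, in a Banach lattice with the countable sup property and a separating order continuous dual, the smallest order closed sublattice containing a sublattice $Y$ is both the uo-closure and the second order closure of $Y$. We prove this for every Archimedean vector lattice that is weakly $\kappa$-distributive whenever it has an order bounded disjoint set of size $\kappa$. The condition is also necessary for Banach lattices with the countable sup property and, under the generalized continuum hypothesis, for all order complete vector lattices. The latter equivalence is independent of ZFC. In a $\sigma$-order complete vector lattice with a separating order continuous dual, three order closures always suffice, and two need not. In $C[0,1]$ there is no countable bound.
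\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
The portfolios of call and put options on a nonnegative asset form the sublattice generated by the asset and the constant function $\one$. Gao and Leung \cite{GL} observed that the spanning theorems for options describe the smallest order closed sublattice containing these portfolios. They therefore studied how to reach this sublattice from an arbitrary sublattice $Y$ of a vector lattice $X$.

Let $\ol Y^o$ and $\ol Y^{uo}$ be the sets of order limits and of unbounded order limits of nets in $Y$. Their main result \cite[Theorem~2.2]{GL} concerns a Banach lattice $X$ with the countable sup property and an ideal $I$ of the order continuous dual $X_n^\sim$ that separates points. It states that
\[
\ol Y^{uo}=\ol{\ol Y^o}^o=\ol Y^{\sigma(X,I)},\tag{$*$}
\]
and that this is the smallest order closed sublattice containing $Y$. They asked whether $\ol Y^{uo}$ is always order closed \cite[Problem~2.5]{GL}.

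Deng and de Jeu \cite[Section~5]{DJ} showed that the uo-closure of every set is uo-closed when $X$ has the countable sup property and a Hausdorff order continuous locally solid topology. For solid sets, Bilokopytov \cite[Proposition~2.5 and Example~2.6]{B} showed that with such a topology alone, two order closures suffice and one need not. Avil\'es, Taylor and Tradacete \cite[Proposition~2.1]{ATT} recently answered the question of Gao and Leung in the negative. They found arbitrarily large order complete spaces $C(K)$ that are generated, as order closed sublattices, by a separable sublattice. These results leave open \emph{which} vector lattices give a positive answer, and what remains of $(*)$ when one of its hypotheses is removed.

In Section~\ref{main} we introduce a distributive law, called (D), which characterizes the vector lattices in which all uo-closures are uo-closed (Theorem~\ref{sets}). Our main result, Theorem~\ref{sublattices}, shows that (D) is also the exact condition for a positive answer to the question of Gao and Leung in two classes: uniformly complete vector lattices with the countable sup property, and, under the generalized continuum hypothesis (GCH), all order complete vector lattices. In the first class it is enough to test sublattices with two generators. In the second, set theory cannot be avoided, because the answer for $L^\infty[0,1]\oplus\ell^\infty(\omega_1)$ is independent of ZFC (Proposition~\ref{threshold}).

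Section~\ref{higher} counts order closures. If the countable sup property in $(*)$ is replaced by $\sigma$-order completeness, then $\ol Y^{\sigma(X,I)}$ is the \emph{third} order closure of $Y$ (Theorem~\ref{three}). The number three is optimal, and the completeness assumption cannot be omitted. If instead the separating dual is given up, then no countable number of order closures is enough, even in $C[0,1]$ (Theorem~\ref{long}).

\subsection{Notation and Facts}
All vector lattices are Archimedean, and sublattices are linear subspaces. Unexplained terms are as in \cite{AB,LZ}. We write $x_\alpha\xrightarrow{o}x$ if there is a set $D\downarrow0$ each of whose members dominates $\abs{x_\alpha-x}$ eventually. We write $x_\alpha\xrightarrow{uo}x$ if $\abs{x_\alpha-x}\wedge y\xrightarrow{o}0$ for all $y\in X_+$. As in \cite{GL}, the sets of limits $\ol A^o$ and $\ol A^{uo}$ are called the \emph{order closure} and the \emph{uo-closure} of $A$; in \cite{ATT,B,DJ} they are called adherences. Put $A^{(0)}=A$ and $A^{(\beta+1)}=\ol{A^{(\beta)}}^o$, and take unions at limit ordinals. The sublattice generated by $x$ and $y$ is $L_{x,y}$.

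Let $Y$ be a sublattice. By \cite[Lemma~2.1]{GL},
\begin{equation}\label{chain}
\ol Y^o\subset\ol Y^{uo}\subset Y^{(2)},
\end{equation}
and these sets are sublattices. By the same lemma and its proof, if $I$ is a separating ideal of $X_n^\sim$, then $\ol Y^{\sigma(X,I)}$ is an order closed sublattice and equals $\ol Y^{\abs\sigma(X,I)}$.

A \emph{disjoint set} consists of pairwise disjoint vectors $>0$. The countable sup property holds iff all order bounded disjoint sets are countable \cite[Theorem~29.3]{LZ}. If $X$ is uniformly complete, Kakutani's theorem identifies the ideal $X_u$ generated by $u>0$ with some $C(K)$, where $K$ is compact Hausdorff and $u=\one$. If $X$ is order complete, $K$ is extremally disconnected.

Call $X$ \emph{weakly $\kappa$-distributive} if every intersection of at most $\kappa$ order dense ideals is order dense. For $\kappa=\aleph_0$ we say \emph{weakly $\sigma$-distributive}; this notion is classical (cf.~\cite[\S368]{F}). When $X$ is fixed, a set $M$ is called \emph{small} if $X$ is weakly $\abs M$-distributive. Finite sets are small, and so is the union of a small family of small sets. Our condition is
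\[
\text{every order bounded disjoint set in $X$ is small.}\tag{D}
\]
If $\Xi$ is not small, there are order dense ideals $J_\xi$ and $w>0$ with
\begin{equation}\label{witness}
[0,w]\cap\bigcap_{\xi\in\Xi}J_\xi=\{0\}.
\end{equation}
An atom belongs to every order dense ideal. So this $w$ dominates no atom, and $[0,w]$ contains an infinite disjoint set. It follows that atomic vector lattices satisfy (D), and that (D) implies weak $\sigma$-distributivity. Under the countable sup property, (D) is therefore equivalent to weak $\sigma$-distributivity.

If $X_n^\sim$ separates points, then $X$ is weakly $\sigma$-distributive. Indeed, given order dense ideals $J_n$ and $w>0$, take $0\le\phi\in X_n^\sim$ with $\phi(w)=1$, and $w_n\in J_n\cap[0,w]$ with $\phi(w-w_n)<2^{-n-1}$. Then $\phi(w_1\wedge\dots\wedge w_n)\ge\frac12$ for all $n$. Hence $(w_n)$ has a lower bound $v>0$, and $v\in[0,w]\cap\bigcap_nJ_n$.

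For $z\in X$ and $u\in X_+$, put $r(z,u)=u\wedge(\abs z-u)^+$. With a net $(x_\alpha)$ we associate the ideals
\[
J(u)=\{v\in X: v\perp r(x_\alpha,u)\text{ for all sufficiently large }\alpha\}.
\]
The next lemma is a lattice form of the criterion of Bilokopytov and Troitsky \cite{BT} for uo-convergence of continuous functions.

\begin{lemma}\label{criterion}
\begin{enumerate}
\item If $x_\alpha\xrightarrow{uo}0$, then every $J(u)$ is order dense. In particular, for each $u>0$ there is $0<v\le u$ such that $v\perp(\abs{x_\alpha}-u)^+$ eventually.
\item Let $U\subset X_+$ satisfy $U^d=\{0\}$. If $J(u/k)$ is order dense for all $u\in U$ and $k\in\N$, then $x_\alpha\xrightarrow{uo}0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w>0$. If $w\perp u$, then $w\in J(u)$. Otherwise, choose an eventual upper bound $a$ of $\abs{x_\alpha}\wedge2u$ with $v=(w\wedge u-a)^+>0$. Then $v\le w$ and $v\le(u-a)^+$, while eventually
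\[
r(x_\alpha,u)=(\abs{x_\alpha}\wedge2u-u)^+\le(a-u)^+.
\]
Thus $v\in J(u)$.

(2) Fix $y\in X_+$. The set $D$ of eventual upper bounds of $\abs{x_\alpha}\wedge y$ is nonempty and downward directed. Suppose that it has a lower bound $w>0$. Choose $u\in U$ and $k$ with $w'=(w\wedge u-u/k)^+>0$, and then $v\in J(u/k)$ with $0<v\le w'/k$. As $v\le u/k$, the vector $q_\alpha=(\abs{x_\alpha}\wedge y-u/k)^+$ is eventually disjoint from $v$. For such $\alpha$ and all $n$, we have $q_\alpha=(q_\alpha-nv)^+\le(y-nv)^+$. Hence $u/k+(y-nv)^+\in D$, and
\[
v\le(w-u/k)^+\le(y-nv)^+.
\]
So $(nv-y)^+$ is disjoint from $v$ and dominated by $nv$, and must vanish. Thus $nv\le y$ for all $n$, a contradiction. Therefore $D\downarrow0$.
\end{proof}

\section{Main Results}\label{main}

The first part of the following lemma adapts the classical diagonal argument associated with the Egoroff property \cite[Chapter~10]{LZ}. The second part takes over the role of the countable sup property.

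\begin{lemma}\label{diagonal}
Let $(x_\alpha)_{\alpha\in\Gamma}$ uo-converge to $x$ in $X$.
\begin{enumerate}
\item If $\Gamma$ is small and every $x_\alpha$ lies in $\ol A^{uo}$, then $x\in\ol A^{uo}$.
\item If $X$ satisfies {\rm(D)}, there is a small directed set $M\subset\Gamma$, not necessarily cofinal, such that $(x_\alpha)_{\alpha\in M}$ uo-converges to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation, $x=0$. Let $J(u)$ be the ideals of $(x_\alpha)_{\alpha\in\Gamma}$.

(1) Choose nets $(a^\alpha_\beta)_{\beta\in B_\alpha}$ in $A$ that uo-converge to $x_\alpha$, and let $J_\alpha(u)$ be the ideals of $(a^\alpha_\beta-x_\alpha)_\beta$. Consider the net $(\alpha,g)\mapsto a^\alpha_{g(\alpha)}$ on $\Gamma\times\prod_\alpha B_\alpha$, ordered coordinatewise. Since
\[
r(a,2u)\le2r(x_\alpha,u)+2r(a-x_\alpha,u)\qquad(a\in X),
\]
its ideal at $2u$ contains $J(u)\cap\bigcap_\alpha J_\alpha(u)$. This intersection is order dense because $\Gamma$ is small. By Lemma~\ref{criterion}, the net is uo-null.

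(2) For $u\in X_+$, fix a maximal disjoint subset $D_u$ of $J(u)\cap[0,u]$. It is small by (D). Since $J(u)$ is order dense, $D_u\cup\{u\}^d$ has trivial disjoint complement. For $v\in D_u$, fix $\alpha(u,v)$ such that $v\perp r(x_\alpha,u)$ for all $\alpha\ge\alpha(u,v)$.

Start with a singleton $M_0\subset\Gamma$. Form $M_{n+1}$ by adding to $M_n$ an upper bound for each pair in $M_n$, and all $\alpha(u,v)$ with $u=\abs{x_\beta}/k$, $\beta\in M_n$, $k\in\N$ and $v\in D_u$. As $\N$ is small, $M=\bigcup_nM_n$ is small. It is also directed.

For $u=\abs{x_\beta}/k$ with $\beta\in M$, the ideal of $(x_\alpha)_{\alpha\in M}$ at $u$ contains $D_u\cup\{u\}^d$, so it is order dense. If $u\ge0$ is disjoint from all $x_\beta$ with $\beta\in M$, this ideal is $X$. Now apply Lemma~\ref{criterion}(2).
\end{proof}

\begin{theorem}\label{sets}
For a vector lattice $X$, these statements are equivalent.
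\begin{enumerate}
\item $X$ satisfies {\rm(D)}.
\item $\ol A^{uo}$ is uo-closed for every $A\subset X$.
\item $\ol A^{o}$ is order closed for every solid $A\subset X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{diagonal} gives (1)$\Rightarrow$(2). If $A$ is solid and $a_\alpha\xrightarrow{uo}x$ with $a_\alpha\in A$, then $(a_\alpha\wedge\abs x)\vee(-\abs x)$ lies in $A$ and order converges to $x$. Thus $\ol A^o=\ol A^{uo}$, and (2)$\Rightarrow$(3).

Suppose that an order bounded disjoint set $\{e_\xi:\xi\in\Xi\}$ is not small. Take $J_\xi$ and $w$ as in \eqref{witness}, and $u$ dominating $w$ and all $e_\xi$. Enlarge the set to a maximal disjoint subset of $[0,u]$, putting $J_\xi=X$ for the new indices. For finite $F\subset\Xi$, let $I_F$ be the ideal generated by $\{e_\xi:\xi\in F\}$. The set
\[
A=\bigcup_F\Big(I_F\cap\bigcap_{\xi\in F}J_\xi\Big)
\]
is solid. Order denseness gives $I_F\subset\ol A^o$ for every $F$. By maximality, $u$ lies in the band generated by the ideal $\bigcup_FI_F$, so $u\in A^{(2)}$.

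Assume that a net $(a_\alpha)$ in $A$ order converges to $u$. By Lemma~\ref{criterion}, there are $0<v\le w/2$ and $\alpha_0$ such that $v\perp(\abs{a_\alpha-u}-w/2)^+$ for $\alpha\ge\alpha_0$. Both of these vectors dominate $(v-\abs{a_\alpha})^+$, so $v\le\abs{a_\alpha}$ for $\alpha\ge\alpha_0$. For each $\xi$ there is $\alpha\ge\alpha_0$ with $\abs{a_\alpha}\wedge e_\xi\ne0$. The definition of $A$ then forces $a_\alpha\in J_\xi$, and hence $v\in J_\xi$. This contradicts \eqref{witness}. So $u\notin\ol A^o$, and (3) fails.
\end{proof}

To detect the failure of (D) with a sublattice, we need two more lemmas.

\begin{lemma}\label{obstruction}
Let $C(K)$ be a principal ideal of $X$, let $Y\subset C(K)$, and let $0<w\in C(K)$. For $t\in T$, let $0<e_t\in C(K)$ be disjoint from $w$, and let $F_t\subset\{w>0\}$. Assume that $\bigcup_tF_t$ is dense in $\{w>0\}$, and that for all $y\in Y$ and $t\in T$ there is a scalar $c_t(y)$ with
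\[
y=c_t(y)e_t\ \text{ on }\{e_t>0\},\qquad y=c_t(y)w\ \text{ on }F_t.
\]
Then $w\notin\ol Y^{uo}$.
\end{lemma}

\begin{proof}
Suppose that $y_\alpha\xrightarrow{uo}w$ with $y_\alpha\in Y$. Since
\[
\abs{y_\alpha-w}\wedge e_t=\min\{\abs{c_t(y_\alpha)},1\}e_t,
\]
we have $c_t(y_\alpha)\to0$ for every $t$. By Lemma~\ref{criterion}, there is a nonempty open subset of $\{w>0\}$ on which $\abs{y_\alpha-w}\le w/2$ for all large $\alpha$. It meets some $F_t$, and then $c_t(y_\alpha)\ge\frac12$ for all large $\alpha$, a contradiction.
\end{proof}

Recall that $K$ is \emph{ccc} if every disjoint family of nonempty open subsets is countable. The next proof uses functions that are locally constant on a dense set; see \cite{RR} for earlier work on such functions.

\begin{lemma}\label{levels}
Let $K$ be a ccc compact Hausdorff space with closed nowhere dense subsets $N_1,N_2,\dots$ whose union is dense. Then there are a nonempty open set $V$, a continuous $f\colon V\to[0,1]$ and a countable $T\subset[0,1]$ such that all level sets of $f$ are nowhere dense and $f^{-1}(T)$ is dense in $V$.
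\end{lemma}

\begin{proof}
Call a nonzero continuous $h\colon K\to[0,1]$ \emph{flat} if it is locally constant on a dense open set, and write $U_h=\{h>0\}$. Every nonempty open set $O$ contains $U_h$ for some flat $h$. To see this, take a continuous $g\colon K\to[0,1]$ that vanishes off $O$ and attains $1$. There are uncountably many disjoint Cantor sets in $(0,1)$, so for one of them, say $C$, the closed set $g^{-1}(C)$ has empty interior. Compose $g$ with the distribution function of a nonatomic probability measure on $C$.

Let $H_0=\{\one\}$. Inductively, let $H_n$ be a maximal disjoint family of flat functions $h$ such that $U_h$ misses $N_n$ and some member of $H_{n-1}$ is a positive constant on $U_h$. Each $H_n$ is countable. The open sets $O_n=\bigcup_{h\in H_n}U_h$ decrease, and they are dense by maximality. If $h\in H_n$, all members of $H_0,\dots,H_{n-1}$ are constant on $U_h$. Let $H$ be the disjoint union of the $H_n$, and choose $\varepsilon_h>0$ with $\sum_{h\in H}\varepsilon_h=1$.

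\underline{Case 1}. The union of the boundaries $\partial U_h$ is dense.

Put $V=K$ and $f=\sum_h\varepsilon_hh$. Let $h\in H_n$. The terms of level less than $n$ add up to a constant $c_h$ on $\ol{U_h}$. The other terms vanish on $\partial U_h$, since $\partial U_h$ misses $O_n$. Thus $f=c_h$ on $\partial U_h$ and $f>c_h$ on $U_h$. Every nonempty open set meets some $\partial U_h$, and hence also $U_h$. On that open set, $f$ is nonconstant and takes the value $c_h$. Take $T=\{c_h:h\in H\}$.

\underline{Case 2}. Some nonempty open set $V$ misses every $\partial U_h$.

Now $f=\sum_h\varepsilon_h\one_{U_h}$ is continuous on $V$. For $h\in H_n$, the terms of level at most $n$ add up to a constant $d_h$ on $U_h$. Every nonempty open $W\subset V$ contains a point $p$ of some $N_m$. There is a largest $n$ with $p\in O_n$; let $p\in U_h$ with $h\in H_n$. Then $f(p)=d_h$, whereas $f>d_h$ on the nonempty set $W\cap U_h\cap O_{n+1}$. Take $T=\{d_h:h\in H\}$.
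\end{proof}

\begin{theorem}\label{sublattices}
For a vector lattice $X$, each of the following statements implies the next.
\begin{enumerate}
\item $X$ satisfies {\rm(D)}.
\item For every sublattice $Y$, the set $\ol Y^{uo}$ is order closed, and so is the smallest order closed sublattice containing $Y$.
\item $\ol Y^{uo}=Y^{(2)}$ for every sublattice $Y$.
\item $\ol{L_{x,y}}^{uo}=L_{x,y}^{(2)}$ for all $x,y\in X_+$.
\end{enumerate}
Moreover, the following converses hold.
\begin{itemize}
\item[(a)] If $X$ is uniformly complete, for instance a Banach lattice, and has the countable sup property, then {\rm(1)--(4)} are all equivalent to weak $\sigma$-distributivity.
\item[(b)] If GCH holds and $X$ is order complete, then {\rm(1)--(3)} are equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
The forward implications follow from Theorem~\ref{sets} and \eqref{chain}.

For the converses, we first translate \eqref{witness}. Suppose that $u\ge w$ and $X_u=C(K)$. The common zero set $N_\xi$ of $J_\xi\cap X_u$ is closed and nowhere dense. By compactness, every function whose support misses $N_\xi$ belongs to $J_\xi$. Hence \eqref{witness} implies that $\bigcup_\xi N_\xi$ meets every nonempty open subset of $\{w>0\}$.

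\medskip
(a) Assume that $X$ is not weakly $\sigma$-distributive. Taking $u=w$ above, we find a principal ideal $C(K)$ to which Lemma~\ref{levels} applies. Let $V,f,T$ be as in that lemma. Since $V$ has no isolated points, it contains infinitely many disjoint nonempty open sets. Choose a disjoint set $\{w_0\}\cup\{e_t:t\in T\}$ in $C(K)$, with supports in $V$, such that $\sum_t\norm{e_t}_\infty<\infty$. The formula
\[
\Lambda\varphi=(\varphi\circ f)w_0+\sum_{t\in T}\varphi(t)e_t,
\]
where the first term is $0$ off $V$, defines a lattice homomorphism from $C[0,1]$ to $C(K)$. Put $x=\Lambda\one$, $y=\Lambda(\mathrm{id})$ and $Y=L_{x,y}$. Lemma~\ref{obstruction}, with $F_t=f^{-1}(t)\cap\{w_0>0\}$, gives $w_0\notin\ol Y^{uo}$.

Fix $t\in T$ and let $\varphi_n(s)=(1-n\abs{s-t})^+$. The functions $\Lambda\varphi_n\in Y$ decrease, and converge to $e_t$ pointwise off the nowhere dense set $F_t$. Hence $\Lambda\varphi_n\downarrow e_t$ in $C(K)$, and therefore in $X$. So $e_t\in\ol Y^o$ for all $t$, and $w_0=x-\sum_te_t\in Y^{(2)}$. Thus (4) fails.

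\medskip
(b) Assume that (3) holds. Let $X_u=C(K)$ be infinite-dimensional. Let $\theta$ be the least cardinal such that $K$ has no disjoint family of $\theta$ nonempty clopen sets. By the Erd\H os--Tarski theorem \cite[Theorem~7.15]{J}, $\theta$ is regular and uncountable. Given a family $\A$ of clopen sets, call two points equivalent if they belong to the same members of $\A$. The equivalence classes are closed; we call them \emph{$\A$-classes}. The next two claims do not use GCH.

\underline{Claim 1}. A union of fewer than $\theta$ nowhere dense $\A$-classes is nowhere dense.

We may assume that $\A$ is an algebra. Suppose that $G_t$, $t\in T$, are distinct nowhere dense classes, that $\abs T<\theta$, and that their union is dense in a nonempty clopen set $V$. Then $T$ is infinite. Take a disjoint family of $\abs T$ nonempty clopen sets. If $V$ meets one of them, replace $V$ by the intersection and discard that member. We obtain disjoint nonempty clopen sets $E_t$, $t\in T$, all missing $V$.

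For an $\A$-simple function $\varphi$, let $\Lambda\varphi\in C(K)$ equal $\varphi$ on $V$, the constant $\varphi(G_t)$ on $E_t$, and $0$ off the closure of $V\cup\bigcup_tE_t$. This function exists since $K$ is extremally disconnected. The range $Y$ of the lattice homomorphism $\Lambda$ is a sublattice. By Lemma~\ref{obstruction}, with $F_t=G_t\cap V$ and $e_t=\one_{E_t}$, we have $\one_V\notin\ol Y^{uo}$.

Fix $t$. The functions $\Lambda\one_A$, where $G_t\subset A\in\A$, form a decreasing net that dominates $\one_{E_t}$. It tends to $0$ pointwise on $V\setminus G_t$ and on every $E_{t'}$ with $t'\ne t$. So it converges to $\one_{E_t}$ on a dense set, and its infimum is $\one_{E_t}$. Therefore $\one_V=\Lambda\one-\sup_t\one_{E_t}\in Y^{(2)}$, contrary to (3).

\underline{Claim 2}. If $2^{\abs\A}<\theta$, every nonempty clopen set $V$ contains a nonempty clopen set that lies in a single $\A$-class.

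Otherwise, $V$ would be the union of at most $2^{\abs\A}$ nowhere dense $(\A\cup\{V\})$-classes, contrary to Claim~1.

Now assume GCH, and suppose that (D) fails. Choose $u$ to dominate both a disjoint set that is not small and a corresponding $w$ from \eqref{witness}. Let $\kappa$ be the least size of a family of closed nowhere dense subsets of $K$ whose union is somewhere dense. By the translation of \eqref{witness}, $\kappa$ exists and $\kappa<\theta$. Minimality shows that $\kappa$ is infinite and regular. Fix such a family $(N_\xi)_{\xi<\kappa}$.

A \emph{partition} will mean a disjoint family of nonempty clopen sets with dense union. We construct successively finer partitions $P_\xi$, $\xi<\kappa$. Let $P_0=\{K\}$, and let $P_{\xi+1}$ be any refinement of $P_\xi$ whose members miss $N_\xi$. At a limit $\delta<\kappa$, let $P_\delta$ consist of the nonempty sets
\[
\operatorname{int}\bigcap_{\xi<\delta}A_\xi,\qquad A_\xi\in P_\xi.
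\]
They are clopen and disjoint; we check that their union is dense. By minimality of $\kappa$, every nonempty open set contains a nonempty clopen set $V$ that is covered by $P_\xi$ for every $\xi<\delta$. By compactness, $V$ meets only finitely many members of each $P_\xi$, and so at most $\abs\delta$ members in all. Since $2^{\abs\delta}\le\kappa<\theta$, Claim~2 applies to these members. It gives a nonempty clopen subset of $V$ that lies in one member of each $P_\xi$, as required.

Put $\A=\bigcup_{\xi<\kappa}P_\xi$. There are two cases.

\underline{Case 1}. $2^\kappa\ge\theta$.

By GCH, $\theta=\kappa^+$, so $\abs{P_\xi}\le\kappa$ for all $\xi$. For $p\in\bigcup_\xi N_\xi$, there is a least $\eta<\kappa$ with $p\notin\bigcup P_\eta$. The $\A$-class of $p$ misses $\bigcup P_\eta$, so it is nowhere dense. It is determined by the sequence of members of $P_\xi$, $\xi<\eta$, that contain $p$. By GCH and regularity, there are at most $\kappa^{<\kappa}=\kappa$ such sequences. Claim~1 now shows that $\bigcup_\xi N_\xi$ is nowhere dense, a contradiction.

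\underline{Case 2}. $2^\kappa<\theta$.

For $A\in P_\xi$, the set $A\setminus\bigcup P_{\xi+1}$ is either empty or a nowhere dense $\A$-class. There are fewer than $\theta$ such sets, as $\theta$ is regular. By Claim~1, there is a nonempty clopen set $V$ that misses all of them and in which $\bigcup_\xi N_\xi$ is dense.

For $A\in P_\xi$, the compact set $V\cap A$ is then covered by finitely many members $A^{\xi,1},A^{\xi,2},\dots$ of $P_{\xi+1}$ contained in $A$. Continue this list with empty sets. Let $C_{\xi,i}$ be the closure of $\bigcup_{A\in P_\xi}A^{\xi,i}$. It is clopen, and $C_{\xi,i}\cap A=A^{\xi,i}$ for $A\in P_\xi$. By Claim~2, some nonempty clopen $V'\subset V$ is contained in or disjoint from each $C_{\xi,i}$.

By induction, $V'$ lies in one member of every $P_\xi$. Indeed, if $V'\subset A\in P_\xi$, then $V'$ meets some $A^{\xi,i}$, and so $V'\subset C_{\xi,i}\cap A=A^{\xi,i}$. Limit steps follow from the definition of $P_\delta$. Thus $V'$ misses every $N_\xi$, again a contradiction.
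\end{proof}

Under the continuum hypothesis (CH), the countable sup property in $(*)$ is necessary for every order complete lattice that is not atomic.

\begin{corollary}\label{ch}
Assume CH. Let $X$ be an order complete vector lattice such that $X_n^\sim$ separates points. Then $\ol Y^{uo}$ is order closed for every sublattice $Y$ iff $X$ is atomic or has the countable sup property.
\end{corollary}

\begin{proof}
Either condition gives (D). Suppose that both fail. Take $w>0$ dominating no atom, and $0\le\phi\in X_n^\sim$ with $\phi(w)>0$. Choose $u$ dominating $w$ and an uncountable disjoint set, and write $X_u=C(K)$. Then $\theta>\aleph_1=2^{\aleph_0}$.

Since $w$ is not disjoint from the carrier of $\phi$, there is a nonempty clopen $V$ without isolated points such that $\phi(\one_A)>0$ for all nonempty clopen $A\subset V$. Let $\A_n$ be a maximal disjoint family of such sets $A$ with $\phi(\one_A)<1/n$. It is countable, and its union is dense in $V$. A nonempty clopen $V'\subset V$ lying in a single $\bigcup_n\A_n$-class would lie in a member of every $\A_n$, so that $\phi(\one_{V'})=0$. This is impossible. Hence Claim~2 above fails, and so does statement (3) of Theorem~\ref{sublattices}.
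\end{proof}

We next show that the set-theoretic assumptions are needed. Let $\non$ be the least cardinality of a subset of $[0,1]$ that is not Lebesgue null. Write $L^\infty[0,1]=C(S)$. Lebesgue measure induces a Radon measure $m$ on $S$ whose null sets are exactly the nowhere dense sets \cite[\S322]{F}.

\begin{proposition}\label{threshold}
The uo-closure of every sublattice of $L^\infty[0,1]\oplus\ell^\infty(\Gamma)$ is order closed iff $\abs\Gamma<\non$.
\end{proposition}

\begin{proof}
Suppose that $\abs\Gamma\ge\non$, and identify a non-null set $T\subset[0,1]$ with a subset of $\Gamma$. Let $f\in C(S)$ represent the identity function of $[0,1]$. Its level sets are null, hence nowhere dense. If $f^{-1}(T)$ were nowhere dense, it would miss clopen sets $E$ with $m(E)$ arbitrarily close to $1$. The compact sets $f(E)$ would then show that $T$ is null. So $f^{-1}(T)$ is dense in a nonempty clopen set $V$. Repeat the proof of Theorem~\ref{sublattices}(a) with $w_0=\one_V$ and $e_t=\one_{\{t\}}$, taking the sums in order. It gives a sublattice $Y$ with $\ol Y^{uo}\ne Y^{(2)}$.

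Now let $\abs\Gamma<\non$. Let $Y$ be a sublattice, and let $x$ belong to the smallest order closed sublattice containing $Y$. We show that $x\in\ol Y^{uo}$. Regard all vectors as functions on $S\sqcup\Gamma$. Every order continuous functional that vanishes on $Y$ vanishes at $x$. By the Hahn--Banach theorem, $x|_S$ lies in the $L^1(m)$-closure of $Y|_S$.

Choose $z_n\in Y$ whose restrictions are $L^1(m)$-dense in $Y|_S$, and put $Z(p)=(z_n(p))_n\in\R^\N$. By Egoroff's theorem, some sequence from $\{z_n\}$ converges to $x$ at every point of a dense open set $S_0\subset S$.

For a line $\ell$ through $0$ in $\R^\N$, put $S_\ell=\{p\in S:0\ne Z(p)\in\ell\}$. Call $\ell$ \emph{heavy} if $m(S_\ell)>0$. There are only countably many heavy lines. Let $N_0$ be the union of the $S_\ell$ over the lines $\ell=\R Z(q)$, $q\in\Gamma$, that are not heavy. Then $N_0$ is null. Indeed, normalize the first nonzero coordinate of $Z(p)$ to be $1$, and push forward the restriction of $m$ to $\{Z\ne0\}$. This gives a finite Borel measure on $\R^\N$. By the isomorphism theorem for measures, every set of fewer than $\non$ points that contains no atom is null for it.

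Let $N\subset S$ be a closed nowhere dense set containing $N_0$, $S\setminus S_0$, and the boundaries of the countably many closed sets $S\cap Z^{-1}(\ell)$, where $\ell$ is heavy or $\ell=\{0\}$.

\underline{Claim}. Let $p,q\in(S\setminus N)\cup\Gamma$. If $ay(p)+by(q)=0$ for all $y\in Y$, then $ax(p)+bx(q)=0$.

For $p,q\in S$ this follows from the choice of $S_0$. For $p,q\in\Gamma$ it follows from order continuity. The remaining case reduces to $p\in S\setminus N$, $q\in\Gamma$ and $a\ne0$. Then $Z(p)\in\R Z(q)$. As $p\notin N_0$, the space $\ell=\R Z(p)$ is a heavy line or $\{0\}$. Hence $p$ has a clopen neighborhood $E\subset S\cap Z^{-1}(\ell)$. On $E$ we can write $Z=gZ(p)$, where $g$ is continuous and $g(p)=1$. By $L^1$-density, every $y\in Y\cup\{x\}$ is a multiple of $g$ on $E$. Thus
\[
y(p)=\int_Eyg\,dm\Big/\int_Eg^2\,dm.
\]
So on $Y\cup\{x\}$ the given relation is expressed by an order continuous functional, and the claim follows.

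By the claim, at any two points of $(S\setminus N)\cup\Gamma$ the function $x$ agrees with a member of $Y$. Let $E\subset S\setminus N$ be clopen, $F\subset\Gamma$ finite, and $k\in\N$. The lattice version of the Stone--Weierstrass theorem gives $y_{E,F,k}\in Y$ within $1/k$ of $x$ on the compact set $E\sqcup F$. This net uo-converges to $x$ by Lemma~\ref{criterion}(2), with $U=\{\one\}$.
\end{proof}

\begin{remark}\label{sharp}
Both hypotheses of Theorem~\ref{sublattices}(b) are needed.
\begin{enumerate}
\item Let $\Gamma=\omega_1$. Under CH, the space in Proposition~\ref{threshold} has a sublattice whose uo-closure is not order closed. In the Cohen model, $\non=\aleph_2$ and $[0,1]$ is a union of $\aleph_1$ null sets \cite[Chapter~7]{BJ}. There the space has no such sublattice. Yet it fails (D), because $S$ is a union of $\aleph_1$ nowhere dense sets, and the functions vanishing on any one of them form an order dense ideal.
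\item Let $\abs\Gamma=2^{\aleph_0}$, and replace $\ell^\infty(\Gamma)$ by its sublattice of functions that are constant off a countable set. The resulting Banach lattice is $\sigma$-order complete. It fails (D), since the level sets of $f$ cover $S$. But $Z$ now takes only countably many values on $\Gamma$, so the proof above shows in ZFC that the uo-closure of every sublattice is order closed.
\end{enumerate}
\end{remark}

\section{Higher Order Closures}\label{higher}

We return to $(*)$, and first remove the countable sup property. For order complete lattices, the bound three below is in the spirit of the classical up-down-up theorem \cite{P}. Lemma~\ref{diagonal} lets us work with countable suprema only.

\begin{theorem}\label{three}
Let $X$ be a $\sigma$-order complete vector lattice, and let $I$ be an ideal of $X_n^\sim$ that separates points. For every sublattice $Y$, the smallest order closed sublattice containing $Y$ is
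\[
\ol{\ol Y^o}^{uo}=Y^{(3)}=\ol Y^{\sigma(X,I)}.
\]
\end{theorem}

\begin{proof}
Applying \eqref{chain} to $\ol Y^o$, we see that each of the three sets is contained in the next. It remains to show that every $0\le x\in\ol Y^{\abs\sigma(X,I)}$ lies in the first.

Given $\phi\in I_+$ and $y\in Y_+$, choose $y_n\in Y_+$ with $\phi(\abs{y_n-x})<2^{-n}$, and set
\[
z_{\phi,y}=\sup_k\inf_{n\ge k}(y_n\wedge y).
\]
Each infimum belongs to $\ol Y^o$. Since $X$ is weakly $\sigma$-distributive, Lemma~\ref{diagonal}(1) gives a net $(a_\alpha)$ in $Y$ that uo-converges to $z_{\phi,y}$. Then $a_\alpha^+\wedge y\xrightarrow{o}z_{\phi,y}$, so $z_{\phi,y}\in\ol Y^o$. Moreover, for every $k$,
\[
\phi(\abs{z_{\phi,y}-x\wedge y})\le\phi\Big(\sup_{n\ge k}\abs{y_n\wedge y-x\wedge y}\Big)\le2^{1-k}.
\]
Thus $z_{\phi,y}-x\wedge y$ lies in the band $N_\phi=\{v:\phi(\abs v)=0\}$.

Direct $I_+\times Y_+$ coordinatewise. The set $U=\bigcup_{\psi\in I_+}(N_\psi^d)_+$ satisfies $U^d=\bigcap_\psi N_\psi=\{0\}$. If $u\in N_\psi^d$ and $\phi\ge\psi$, then $z_{\phi,y}-x\wedge y\perp u$. By Lemma~\ref{criterion}(2), $z_{\phi,y}-x\wedge y\xrightarrow{uo}0$.

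Finally, $x\wedge y\uparrow x$ as $y$ runs through $Y_+$, because $\inf_y\phi(x-x\wedge y)=0$ for all $\phi\in I_+$. Hence $z_{\phi,y}\xrightarrow{uo}x$.
\end{proof}

The next example shows that three is optimal, and that both equalities in $(*)$ can fail at once. It plays pointwise convergence against convergence almost everywhere, as \cite[Example~2.6]{B} does for a solid set.

\begin{example}\label{needthree}
Let $X$ be the $\ell^\infty$-sum of a sequence of copies of $L^\infty[0,1]\oplus\ell^\infty([0,1])$. It is an order complete Banach lattice, and $X_n^\sim$ separates points. Let $Y$ consist of the sequences $(\varphi_n,n\varphi_n)_n$ with $\varphi_n\in C[0,1]$ and $\varphi_n=0$ for all large $n$. We show that
\[
\ol Y^{uo}\subsetneq Y^{(2)}\subsetneq Y^{(3)}.
\]

Suppose that a net $(\varphi_{\alpha,n},n\varphi_{\alpha,n})_n$ in $Y$ uo-converges to $(f_n,g_n)_n$. Fix $n$ and $0<c<\norm{f_n}_\infty$. By Lemma~\ref{criterion}, there are a set $B$ of positive measure and $\alpha_0$ such that $\abs{\varphi_{\alpha,n}}\ge c$ a.e.\ on $B$ for all $\alpha\ge\alpha_0$. By continuity, these inequalities hold at any density point $t$ of $B$. So $\abs{g_n(t)}\ge nc$. It follows that
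\begin{equation}\label{weights}
n\norm{f_n}_\infty\le\norm{g_n}_\infty\qquad\text{for all }(f_n,g_n)_n\in\ol Y^{uo}.
\end{equation}

Let $w_n$ have $n$th coordinate $(\one,0)$ and all other coordinates zero. In the $n$th coordinate, shrinking tent functions show that $(0,n\one_{\{t\}})\in\ol Y^o$ for each $t$. Subtracting finite sums of these vectors from $(\one,n\one)$ gives $w_n\in Y^{(2)}$. By \eqref{weights}, $w_n\notin\ol Y^{uo}$.

Next, $w=\sup_nw_n$ lies in $Y^{(3)}$. An order convergent net in $\ol Y^o$ has a tail of norm at most some $C$. By \eqref{weights}, its limit satisfies $\norm{f_n}_\infty\le C/n$ for all $n$. Hence $w\notin Y^{(2)}$.
\end{example}

\begin{example}\label{incomplete}
Without $\sigma$-order completeness, a proper order closed sublattice of a Banach lattice can be $\sigma(X,I)$-dense.

Let $(\mu_\gamma)$ be a maximal family of mutually singular nonatomic Borel probability measures on $[0,1]$. Every uncountable compact set $C$ has $\mu_\gamma(C)>0$ for infinitely many $\gamma$. Indeed, $C$ contains uncountably many disjoint Cantor sets, and by maximality each has positive measure for some $\mu_\gamma$.

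In the $\ell^\infty$-sum of the spaces $L^\infty(\mu_\gamma)$, let $Y$ be the diagonal copy of $C[0,1]$, and let $J$ be the $c_0$-sum. By the preceding paragraph, $\norm{y+z}\ge\norm y$ for $y\in Y$ and $z\in J$. So $X=Y\oplus J$ is a Banach lattice. The functionals $f\mapsto\int f_\gamma\,d\mu_\gamma$ generate a separating ideal $I$ of $X_n^\sim$. By mutual singularity, no nonzero member of $I$ vanishes on $Y$. Thus $Y$ is $\sigma(X,I)$-dense.

If $Y$ were not order closed, some net $(\varphi_\alpha)$ in $Y$ would order converge to a nonzero $z\in J$. As in Example~\ref{needthree}, there would be $c>0$, $\gamma$, and $B$ with $\mu_\gamma(B)>0$, such that eventually $\abs{\varphi_\alpha}\ge c$ on the support $C$ of $\mu_\gamma|_B$. Then $\norm{z_\delta}\ge c$ for the infinitely many $\delta$ with $\mu_\delta(C)>0$, contrary to $z\in J$.
\end{example}

Finally, we keep the countable sup property and remove the separating dual. Long iterations were obtained in \cite{ATT} for solid sets, and for sublattices by a cardinality argument that needs large spaces. The next result produces them for sublattices of $C[0,1]$. Its lower bound is a back-and-forth argument in the manner of Steel's retagging method \cite{S}.

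\begin{theorem}\label{long}
For every countable ordinal $\alpha$, there is a countably generated sublattice $Y$ of $C[0,1]$ such that $Y^{(\alpha)}$ is not order closed.
\end{theorem}

\begin{proof}
Form a countable tree of ranked nodes whose root has rank $\alpha+2$. A node of rank $0$ has no children. A node of rank $\gamma+1$ has a sequence of children of rank $\gamma$. A node of limit rank $\rho$ has a sequence of children whose ranks increase strictly to $\rho$. Identify the nodes with $\N$ so that the root is $1$ and every other node comes after its parent.

A \emph{string} is a finite sequence $s=((m_1,b_1),\dots,(m_n,b_n))$, with $m_i\in\N$ and $b_i\in\{0,1\}$, in which a node and its parent never both have bit $1$. Its \emph{shape} is obtained by erasing the bits at all nodes of positive rank. Only finitely many strings have a given shape.

Let $h(t)=\min\{k(t),k(1-t)\}$, where $k$ is the Cantor function. Then $h$ is positive exactly on $(0,1)$, and it is constant on each of the gaps $G_1,G_2,\dots$ of the Cantor set. We assign an open interval $U_s$ to each string, starting with $U_\emptyset=(0,1)$. Given $U_s$, let $h_s\in C[0,1]$ be the copy of $h$ under the increasing affine map of $(0,1)$ onto $U_s$, extended by zero. For each $m$, the string $s$ has one or two extensions by a term $(m,b)$. Assign to them the image of $G_m$ in $U_s$, or its two open halves, respectively.

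The intervals of the strings of length $n$ are disjoint, have dense union, and have length at most $3^{-n}$. So every nonempty open subset of $U_s$ contains $U_{s'}$ for some extension $s'$ of $s$.

For a shape $r$, let $y_r$ be the sum of the $h_s$ over the strings of shape $r$. Let $Y$ be the sublattice generated by all $y_r$, and let $\widehat Y$ be the smallest order closed sublattice containing $Y$. For $i$ at most the length of $r$, let $y_{r,i}$ be the sum of the $h_s$ over the strings of shape $r$ with $b_i=1$.

\underline{Claim 1}. Every $y_{r,i}$ belongs to $\widehat Y$.

We use induction on the rank of $i$. At rank $0$, $y_{r,i}$ is $y_r$ or $0$. At positive rank, it suffices to verify that
\[
y_r-y_{r,i}=\sup\,(y_r\wedge l\,y_{r',j}),
\]
where $l\in\N$, the shape $r'$ extends $r$, and $j$ is a child of $i$ not exceeding the length of $r'$. The left side is an upper bound, since $b_j=1$ forces $b_i=0$. Conversely, every string with $b_i=0$ can be extended, by zero bits followed by a single $1$, so that some child of $i$ has bit $1$. Hence the pointwise supremum equals the left side on a dense set. This proves the claim.

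Write $s\sim_\beta t$ if $s$ and $t$ have the same shape, say of length $n$, and whenever their bits differ at a node $i$, all children $j>n$ of $i$ have rank greater than $\beta$. This relation is symmetric.

\underline{Claim 2}. Let $s\sim_\beta t$, and let $s'$ extend $s$. Then $t$ has an extension $t'$ of the same shape as $s'$. If $\beta=\gamma+1$, there are further extensions $s''$ of $s'$ and $t''$ of $t'$ with $s''\sim_\gamma t''$.

Append to $t$ the new terms of $s'$, but put bit $0$ at each new node at whose parent $s$ and $t$ differ. The result $t'$ is a string. It has the shape of $s'$, since the altered nodes have rank greater than $\beta$. If $\beta=\gamma+1$, each altered node has only finitely many children of rank at most $\gamma$. Append terms $(1,0)$ to both strings until all these children are included. This gives $s''$ and $t''$.

\underline{Claim 3}. If $s\sim_\beta t$ and $f\in Y^{(\beta)}$, then $\sup_{U_s}f=\sup_{U_t}f$.

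By symmetry, it is enough to prove one inequality. Let $\beta=0$. Then $f$ is a lattice-linear expression in finitely many $y_r$. For all strings $s'$ of a sufficiently large length, $f$ is constant on $U_{s'}$, with a value depending only on the shape of $s'$. So Claim~2 and density give the result. Limit steps are immediate, since $s\sim_\beta t$ implies $s\sim_\gamma t$ for $\gamma<\beta$.

Let $\beta=\gamma+1$, let $f_\lambda\xrightarrow{o}f$ with $f_\lambda\in Y^{(\gamma)}$, and let $c<\sup_{U_s}f$. By Lemma~\ref{criterion}, there is an extension $s'$ of $s$ such that $f_\lambda\ge c$ on $U_{s'}$ for all large $\lambda$. Take $s''\sim_\gamma t''$ from Claim~2. The induction hypothesis, applied to $-f_\lambda$, gives $f_\lambda\ge c$ on $U_{t''}$ for all large $\lambda$. Hence $f\ge c$ on $U_{t''}\subset U_t$, and the claim follows.

Now take $s=((1,0))$ and $t=((1,1))$. The children of the root have rank $\alpha+1$, so $s\sim_\alpha t$. By Claim~1, $h_t\in\widehat Y$. But $h_t$ vanishes on $U_s$ and is positive on $U_t$, so $h_t\notin Y^{(\alpha)}$ by Claim~3.
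\end{proof}

\begin{remark}
Theorem~\ref{long} is optimal for separable Banach lattices. In such a space, the norm closures of the $Y^{(\beta)}$, $\beta<\omega_1$, form an increasing chain of closed sets, which is eventually constant. Norm convergent sequences have order convergent subsequences, so the norm closure of $Y^{(\beta)}$ lies in $Y^{(\beta+1)}$. Thus, for each fixed $Y$, some countable iterate is order closed.
\end{remark}

Theorem~\ref{sublattices} does not decide when $Y^{(2)}$ alone is always order closed, and we leave the following question open.

\begin{problem}
Let $X$ be a separable Banach lattice in which $Y^{(2)}$ is order closed for every sublattice $Y$. Must $X$ be weakly $\sigma$-distributive?
\end{problem}

\end{document}
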